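\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The Price of Deformation Stability:\\ Optimal Deep Convolutional Feature Extraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theory of deep convolutional feature extractors, as developed by Mallat and by Wiatowski and B\"olcskei, bounds how much the features can change when the input is translated, deformed, or perturbed. It leaves open how far apart the features of genuinely different signals can be kept. We settle this question, up to a constant in the exponent, in every dimension. We construct a deep convolutional network on $L^2(\Rd)$ that is non-expansive, exactly translation-invariant, and Lipschitz-stable to deformations. The stability bound holds for all square-integrable signals and all Lipschitz deformations, with no dependence on bandwidth. The features determine the signal up to a translation, and they do so stably: if two signals of spatial spread and bandwidth at most $R$ are not close to being deformations of each other, then their features are at least $\exp(-C\sqrt{\log R\,\log\log R})$ apart. We then prove that no deformation-stable feature extractor with values in a Hilbert space, whatever its architecture, can guarantee more than $\exp(-c\sqrt{\log R\,\log\log R})$. The optimal rate is reached at depth of order $\sqrt{\log R/\log\log R}$.
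\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{} feature extractor has two jobs. It should return nearly the same output on signals that differ by a translation, a slight deformation, or a little noise, such as two renderings of one handwritten digit. It should also return clearly different outputs on signals that are not related in this way. The zero map does the first job perfectly, so a stability theorem is only as useful as the separation that accompanies it.

The mathematical theory of deep convolutional neural networks (DCNNs) has concentrated on the first job. Mallat \cite{Mallat} proved translation invariance and deformation stability for wavelet scattering networks. Wiatowski and B\"olcskei \cite{WB} treated general filters, non-linearities, and pooling operators, and obtained deformation sensitivity bounds on specific signal classes. They point out two gaps: their bound does not extend to all of $L^2(\Rd)$, and their hypotheses do not prevent non-zero signals from having zero features. Later work on information preservation established energy conservation \cite{Waldspurger,WGB,Getter} and injectivity of single layers \cite{MW}. Neither property bounds from below the distance between the features of two signals. Such bounds are the subject of bilipschitz invariant theory \cite{CIM,BDMQV}, which deals with groups of isometries and not with deformations. It is known there that no bound can be uniform over all signals, even for shifts alone \cite{DR}.

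\paragraph*{Contributions}
We determine how much separation is compatible with deformation stability. Write
\[
\LL(R):=\sqrt{\log R\,\log\log R}.
\]
We construct one feature extractor $\Phi$ on $L^2(\Rd)$, built from convolutions, pointwise non-linearities, and pooling, with the following properties.
\begin{itemize}
\item[i)] It is non-expansive and satisfies $\|\Phi(F_\tau f)-\Phi(f)\|\le\|D\tau\|_\infty\|f\|_2$ for every $f\in L^2(\Rd)$, where $F_\tau f=f(\cdot-\tau(\cdot))$ (Theorem \ref{thm:stab}).
\item[ii)] It is injective up to translations. On signals of complexity $R$, features closer than $e^{-C\LL(R)}$ force one signal to be close to a small deformation of the other, with a H\"older bound (Theorem \ref{thm:disc}).
\item[iii)] No feature extractor satisfying i) improves the rate in ii), except for the constant in the exponent (Theorem \ref{thm:conv}).
\end{itemize}
The loss $e^{C\LL(R)}$ is smaller than every power of $R$. The converse shows that a loss larger than every power of $\log R$ is unavoidable. To our knowledge, no subpolynomial separation bound was known for any deformation-stable extractor.

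Our methods draw on the theory of metric embeddings. The layered comparison of overlapping patches, with a logarithmic loss per layer, follows the embedding of edit distance into $\ell_1$ by Ostrovsky and Rabani \cite{OR}. The layer structure is that of convolutional kernel networks \cite{Mairal,BM}, with linear pooling replaced by $L^2$-pooling. Square roots of Gaussian mixtures were used to embed flat tori in \cite{ART}. The converse iterates the Fourier-analytic treatment of shifts due to Khot and Naor \cite{KN} and Krauthgamer and Rabani \cite{KR}. The Ostrovsky--Rabani rate was recently shown to be optimal for edit distance \cite{OAI1}, also by means of tree-structured families of words \cite{OAI2}, and we claim no priority for the use of such families.

These results on strings do not imply ours. An $\ell_1$-embedding yields only the square root of the distance in Hilbert space, whereas i) is a Lipschitz bound. In ii) we must recover a Lipschitz deformation of $\Rd$ from signals whose energy may be spread arbitrarily unevenly. In iii) we need pairs of signals at constant distance. All proofs below are self-contained.

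\paragraph*{Notation}
Signals are complex-valued. We write $\|\cdot\|_2$ for the norm of $L^2(\Rd)$ and of its Hilbert-space-valued versions, $\|\cdot\|$ for other Hilbert norms, and $|\cdot|$ for the Euclidean norm. The translation operator is $(T_yf)(x):=f(x-y)$. For $\tau:\Rd\to\Rd$, $\|D\tau\|_\infty$ is the Lipschitz constant of $\tau$, and $\mathcal T:=\{\tau:\|D\tau\|_\infty\le1/2\}$. For $\tau\in\mathcal T$ with $\epsilon=\|D\tau\|_\infty$, the map $x\mapsto x-\tau(x)$ is a bi-Lipschitz bijection whose Jacobian lies in $[(1-\epsilon)^d,(1+\epsilon)^d]$. Hence $(F_\tau f)(x):=f(x-\tau(x))$ defines a uniformly bounded family of operators on $L^2$. The constants $c,C>0$ depend on $d$ only and may change from line to line. Logarithms are natural unless marked otherwise.

\section{Stable feature extractors and their margin}
We first recall the available upper bounds. For the scattering transform $\Phi_W$ at scale $2^J$, Mallat's theorem, in the form quoted in \cite{WB}, reads
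\begin{equation}\label{eq:mallat}
\|\Phi_W(F_\tau f)-\Phi_W(f)\|\le C\big(2^{-J}\|\tau\|_\infty+J\|D\tau\|_\infty+\|D^2\tau\|_\infty\big)\|f\|_{H_W},
\end{equation}
where the constant also depends on the wavelet. The quantity $\|f\|_{H_W}$ sums the norms of all network layers, and it is infinite on a dense subset of $L^2(\Rd)$ \cite{FG}. Nicola and Trapasso \cite{NT} lowered the regularity of $\tau$ to $C^{1+\alpha}$, and singled out a bound in terms of $\|D\tau\|_\infty\|f\|_2$ as the natural goal. The role of the filter geometry is studied in \cite{GT}. For the general networks $\Phi_\Omega$ of \cite{WB} and $R$-band-limited $f$, one has
\begin{equation}\label{eq:wb}
\|\Phi_\Omega(e^{2\pi i\omega}F_\tau f)-\Phi_\Omega(f)\|\le C\big(R\|\tau\|_\infty+\|\omega\|_\infty\big)\|f\|_2 .
\end{equation}
For kernel networks with a fixed initial smoothing scale, Bietti and Mairal \cite{BM} obtain a bound in terms of $\|D\tau\|_\infty\|f\|_2$ and a translation term, with a constant that grows with depth. We adopt the strongest form of these requirements.

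\begin{definition}\label{def:stable}
A map $\Phi$ from $L^2(\Rd)$ to a Hilbert space is a \emph{stable feature extractor} if, for all $f,h\in L^2(\Rd)$ and $\tau\in\mathcal T$,
\begin{align}
\|\Phi(f)-\Phi(h)\|&\le\|f-h\|_2,\label{eq:S1}\\
\|\Phi(F_\tau f)-\Phi(f)\|&\le\|D\tau\|_\infty\|f\|_2.\label{eq:S2}
\end{align}
\end{definition}

Taking $\tau$ constant in \eqref{eq:S2} gives exact translation invariance. Stability forces some signals to have nearby features. The following quantity, which is in the spirit of the metamorphosis metrics of \cite{TY}, identifies them.

\begin{definition}
The \emph{deformation distance} from $f$ to $h$ is
\[
\Delta(f,h):=\inf_{\tau\in\mathcal T}\big(\|f-F_\tau h\|_2+\|D\tau\|_\infty\big).
\]
\end{definition}

It is unchanged when $f$ and $h$ are translated independently. Every stable feature extractor satisfies
\begin{equation}\label{eq:upper}
\|\Phi(f)-\Phi(h)\|\le\Delta(f,h)\qquad\text{whenever }\|h\|_2\le1 .
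\end{equation}
We ask to what extent \eqref{eq:upper} can be reversed.

\begin{definition}
For $R\ge16$, the class $\CC_R$ of \emph{signals of complexity $R$} consists of all $f$ with $\|f\|_2\le1$ such that
\[
\int|x-x_0|\,|f(x)|^2\dd x\le R\ \text{ for some }x_0\in\Rd,\qquad\|f-T_yf\|_2^2\le R|y|\ \text{ for all }y\in\Rd .
\]
The \emph{margin} of $\Phi$ is
\[
\mathsf M_\Phi(R,\varepsilon):=\inf\big\{\|\Phi(f)-\Phi(h)\|:\ f,h\in\CC_R,\ \Delta(f,h)\ge\varepsilon\big\}.
\]
\end{definition}

The first condition on $f$ limits its spatial spread, and the second is a weak bandwidth constraint. The second holds for $(R/4\pi)$-band-limited functions of norm at most one. For suitable $R$ it also holds for bounded functions of bounded variation, and so for the cartoon functions of \cite{GWB}.

\section{A deep convolutional feature extractor}\label{sec:net}
The extractor consists of parallel branches indexed by the integers $b\ge b_0$, where $b_0$ is a sufficiently large constant depending on $d$. Fix $b$, and define the depth $K$, the number $J$ of gain levels, the pooling widths $\sigma_k$, and the filter sizes $L_k$ by
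\begin{equation}\label{eq:par}
K:=\Big\lfloor\frac{\log b}{8\log\log b}\Big\rfloor,\qquad J:=\lceil\log_2b\rceil,\qquad\sigma_k:=b^{2k-K},\qquad L_k:=b^3\sigma_k .
\end{equation}
A feature map is an element of $L^2(\Rd;\mathcal K)$, where $\mathcal K$ is a real separable $L^2$-space over a set of channels. Squares, square roots, and inequalities in $\mathcal K$ are understood channel by channel. Each layer applies three operations.

\emph{Patch extraction.} For a feature map $u$, let
\[
(E_Lu)(x):=\big(u(x+Ly)\big)_{y\in[0,1)^d}\ \in\ \mathcal P:=L^2([0,1)^d;\mathcal K).
\]
The operator $E_L$ is a linear isometry.

\emph{Filtering and non-linearity.} Let $X$ be an isonormal Gaussian process on $\mathcal P\oplus\R$. That is, $X(v)=\sum_i\xi_i\langle v,e_i\rangle$ for an orthonormal basis $(e_i)$, where the $\xi_i$ are the coordinates of the standard Gaussian product space $\Omega=\R^{\mathbb N}$. Put
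\[
\gamma(v):=\exp\big(X(v)-\|v\|^2\big),\qquad\kappa(p):=\big(p/\|p\|,\ \log\|p\|\big)\quad(p\in\mathcal P\setminus\{0\}).
\]
The functions $\gamma(v)\in L^2(\Omega)$ are positive and satisfy
\begin{equation}\label{eq:gauss}
\E[\gamma(v)\gamma(v')]=e^{-\|v-v'\|^2/2}.
\end{equation}
Define $M:\mathcal P\to L^2(\{0,\dots,J\}\times\Omega)$ by $M(0):=0$ and
\[
M(p):=\|p\|\,\big(c_j\,\gamma(2^j\kappa(p))\big)_{j=0}^J,\qquad c_j:=2^{-j}\Big(\sum_{i=0}^J4^{-i}\Big)^{-1/2}.
\]
In network terms, each output channel of $ME_Lu$ convolves $u$ with a white-noise filter of size $L$, applies a local contrast normalization and a bias, and passes the result through an exponential. All filters are present, so $M$ is deterministic.

\emph{Pooling.} Let $w_\sigma$ be the probability density on $\Rd$ proportional to $(1+|y|/\sigma)^{-d-2}$. Local and global $L^2$-pooling are given by
\[
(P_\sigma v)(x):=\Big(\int w_\sigma(x-y)\,v(y)^2\dd y\Big)^{1/2},\qquad P_\infty v:=\Big(\int v(y)^2\dd y\Big)^{1/2}.
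\]

The input layer uses four rectified linear units, $\varrho(z):=((\operatorname{Re}z)_+,(\operatorname{Re}z)_-,(\operatorname{Im}z)_+,(\operatorname{Im}z)_-)$.

\begin{definition}
For $f\in L^2(\Rd)$, set $u_0[f]:=P_{\sigma_0}\varrho(f)$ and
\[
p_k[f]:=E_{L_k}u_{k-1}[f]\quad(1\le k\le K),\qquad u_k[f]:=P_{\sigma_k}Mp_k[f]\quad(1\le k<K).
\]
The output of branch $b$ is $\Psi_b(f):=P_\infty Mp_K[f]$. The feature extractor is the orthogonal sum
\begin{equation}\label{eq:Phi}
\Phi(f):=\big(b^{-7}\Psi_b(f)\big)_{b\ge b_0}.
\end{equation}
\end{definition}

Two aspects of this design matter. First, the pooling width $\sigma_k$ is much smaller than the filter size $L_k$. A pooled feature therefore forgets the position of a patch only up to a small fraction of the patch size. Second, $L^2$-pooling of the exponential channels retains which patches are present, up to a factor polylogarithmic in $b$. These factors multiply across layers, and $K$ is chosen so that their product stays below a small power of $b$.

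\section{Properties of the feature extractor $\Phi$}
\subsection{Invariance and deformation stability}
\begin{theorem}\label{thm:stab}
The map $\Phi$ in \eqref{eq:Phi} is a stable feature extractor.
\end{theorem}
\begin{proof}See Appendix \ref{app:stab}.\end{proof}

Combining \eqref{eq:S1} and \eqref{eq:S2} covers the time-frequency deformations of \cite{WB} as well. For real-valued $\omega$,
\[
\|\Phi(e^{2\pi i\omega}F_\tau f)-\Phi(f)\|\le\big(\|D\tau\|_\infty+C\|\omega\|_\infty\big)\|f\|_2,\qquad f\in L^2(\Rd).
\]
In contrast to \eqref{eq:wb}, neither the bandwidth nor the size of the displacement appears. In contrast to \eqref{eq:mallat}, neither $D^2\tau$ nor $\|f\|_{H_W}$ appears. Theorem \ref{thm:stab} owes part of its strength to the damping factors $b^{-7}$, so its value rests on the next result.

\subsection{Discriminative power}
\begin{theorem}\label{thm:disc}
Let $\Phi$ be given by \eqref{eq:Phi}.
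\begin{itemize}
\item[i)] For all $R\ge16$ and $f,h\in\CC_R$,
\begin{equation}\label{eq:lower}
\|\Phi(f)-\Phi(h)\|\ge\min\big\{c\,\Delta(f,h)^{64},\ e^{-C\LL(R)}\big\}.
\end{equation}
\item[ii)] For $f,h\in L^2(\Rd)$, we have $\Phi(f)=\Phi(h)$ if and only if $h$ is a translate of $f$.
\end{itemize}
\end{theorem}
\begin{proof}See Appendix \ref{app:disc}.\end{proof}

Suppose that the feature distance $\eta$ of $f,h\in\CC_R$ is below $e^{-C\LL(R)}$. Then \eqref{eq:upper} and \eqref{eq:lower} give
\[
\eta\le\Delta(f,h)\le C\eta^{1/64},
\]
with a constant and an exponent that do not depend on $R$. Thus the network discards translations, small deformations, and noise, and nothing else. The proof constructs the deformation relating $f$ to $h$ by descending through the layers. The extractor itself does not depend on $R$. For fixed $\Delta(f,h)$ and large $R$, the separation is supplied by a branch with $\log b$ of order $\LL(R)$, whose depth is of order $\sqrt{\log R/\log\log R}$.

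\subsection{A converse for all feature extractors}
The next result assumes nothing about the architecture. Its stability hypothesis is weaker than \eqref{eq:S2}, as it allows a second-derivative term like the one in \eqref{eq:mallat}.

\begin{theorem}\label{thm:conv}
Let $\varepsilon_0:=10^{-8}$. There are $c,R_0>0$, depending on $d$ only, such that the following holds for all $R\ge R_0$ and $A\ge1$. Let $\Phi'$ be a non-expansive map from $L^2(\Rd)$ to a Hilbert space with
\begin{equation}\label{eq:weak}
\|\Phi'(F_\tau f)-\Phi'(f)\|\le A\big(\|D\tau\|_\infty+\|D^2\tau\|_\infty\big)
\end{equation}
for all $f\in\CC_R$ and all smooth bounded $\tau\in\mathcal T$. Then there are real-valued $f,h\in\CC_R$ of unit norm with
\[
\Delta(f,h)\ge\varepsilon_0\qquad\text{and}\qquad\|\Phi'(f)-\Phi'(h)\|\le A\,e^{-c\LL(R)}.
\]
\end{theorem}
\begin{proof}See Appendix \ref{app:conv}.\end{proof}

Since $A$ may depend on $R$, relaxing stability by powers of $\log R$ does not change the rate. Theorems \ref{thm:stab}--\ref{thm:conv} together give the price of deformation stability.

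\begin{corollary}
For every $\varepsilon\in(0,\varepsilon_0]$ and all sufficiently large $R$,
\[
e^{-C\sqrt{\log R\log\log R}}\le\mathsf M_\Phi(R,\varepsilon)\le\sup_{\Phi'}\mathsf M_{\Phi'}(R,\varepsilon)\le e^{-c\sqrt{\log R\log\log R}},
\]
where the supremum is over all stable feature extractors.
\end{corollary}

\section{Final remarks and outlook}
The optimal rate is specific to Hilbert-valued features, which are the features used by linear and kernel classifiers. The constants $c$, $C$, $\varepsilon_0$ and the exponent $64$ have not been optimized.

Like the networks in \cite{Mallat,WB}, ours has infinitely many channels. Unlike them, it mixes channels and normalizes contrast. We make no claim about the margin of scattering networks beyond Theorem \ref{thm:conv}, and we do not bound the number of filters that a finite implementation would need.

Depth plays a quantitative role in the construction. The estimates for $\Psi_b$ remain valid for any depth $K\ge2$ below the value in \eqref{eq:par}. A single damped branch of fixed depth $K$ therefore achieves a margin of order $R^{-8/(K-1)}$, and the optimal rate is reached by letting $K$ grow with $R$. Whether growing depth is necessary for natural classes of convolutional networks remains open.

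\appendices
\section{The building blocks}\label{app:blocks}
\begin{lemma}\label{lem:M}
Let $\Lambda_0:=1+\sqrt{J+1}$. Then $\|M(p)\|=\|p\|$ and $\|M(p)-M(p')\|\le\Lambda_0\|p-p'\|$. If $p,p'\ne0$, then
\begin{equation}\label{eq:kinv}
\min\{\|p\|,\|p-p'\|\}\le3\|p\|\,\|\kappa(p)-\kappa(p')\|.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:gauss}, $\gamma$ is a $1$-Lipschitz map into the unit sphere. This gives the norm identity, and with it the Lipschitz bound when $p=0$. Now let $0<\|p\|\le\|p'\|$. We have
\[
\|p-p'\|^2=(\|p'\|-\|p\|)^2+\|p\|\|p'\|\,\Big\|\frac p{\|p\|}-\frac{p'}{\|p'\|}\Big\|^2,\qquad\|p\|\log\frac{\|p'\|}{\|p\|}\le\|p'\|-\|p\|.
\]
Hence $\|p\|\,\|\kappa(p)-\kappa(p')\|\le\|p-p'\|$. As $2^jc_j\le1$,
\[
\|M(p)-M(p')\|\le\|p'\|-\|p\|+\sqrt{J+1}\,\|p\|\,\|\kappa(p)-\kappa(p')\|\le\Lambda_0\|p-p'\|.
\]
For \eqref{eq:kinv}, let $p,p'\neq0$ be arbitrary and put $\delta:=\|\kappa(p)-\kappa(p')\|$. The claim is trivial if $\delta>1$. Otherwise $\|p-p'\|\le\|p\|(\delta+e^\delta-1)\le3\delta\|p\|$.
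\end{proof}

For any measure $\nu$, the triangle inequality in $L^2(\nu)$, applied in each channel, gives
\begin{equation}\label{eq:tri}
\Big\|\Big(\int v^2\dd\nu\Big)^{1/2}-\Big(\int\tilde v^2\dd\nu\Big)^{1/2}\Big\|^2\le\int\|v-\tilde v\|^2\dd\nu .
\end{equation}
Therefore $P_\sigma$ and $P_\infty$ are non-expansive. They also preserve the norm.

\begin{lemma}\label{lem:P}
Let $\tau\in\mathcal T$, $\epsilon:=\|D\tau\|_\infty$, and $|a|\le\sigma$. In every channel,
\begin{gather}
|(P_\sigma v)(x+a)-(P_\sigma v)(x)|\le C\frac{|a|}\sigma(P_\sigma v)(x),\label{eq:P1}\\
|P_\sigma F_\tau v-F_\tau P_\sigma v|\le C\epsilon\,F_\tau P_\sigma v,\qquad|P_\infty F_\tau v-P_\infty v|\le C\epsilon\,P_\infty v.\label{eq:P2}
\end{gather}
\end{lemma}
\begin{proof}
The ratio $w_\sigma(y+a)/w_\sigma(y)$ lies between $(1+|a|/\sigma)^{-d-2}$ and $(1+|a|/\sigma)^{d+2}$, which proves \eqref{eq:P1}. With $\iota(x):=x-\tau(x)$,
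\begin{align*}
(P_\sigma F_\tau v)(x)^2&=\int w_\sigma(x-y)\,v(\iota(y))^2\dd y,\\
(F_\tau P_\sigma v)(x)^2&=\int w_\sigma(\iota(x)-\iota(y))\,|\det D\iota(y)|\,v(\iota(y))^2\dd y .
\end{align*}
Since $|\iota(x)-\iota(y)|/|x-y|\in[1-\epsilon,1+\epsilon]$, the two weights have ratio between $e^{-C\epsilon}$ and $e^{C\epsilon}$. The same argument applies to $P_\infty$.
\end{proof}

We record two consequences. First, \eqref{eq:P1} gives
\begin{equation}\label{eq:reg}
\|p_k[f](z)-p_k[f](z')\|\le C\frac{|z-z'|}{\sigma_{k-1}}\|p_k[f](z)\|\qquad\text{if }|z-z'|\le\sigma_{k-1}.
\end{equation}
Second, $\varrho$ and $M$ preserve norms pointwise, while $E_L$ and $P_\sigma$ average the energy density. Hence
\begin{equation}\label{eq:energy}
\|u_k[f](\cdot)\|^2=|f|^2*\pi_k,\qquad\|p_k[f](\cdot)\|^2=|f|^2*\pi_k',
\end{equation}
where $\pi_k$ and $\pi_k'$ are probability densities with first absolute moment at most $CL_k$. In particular, all feature maps and $\Psi_b(f)$ have norm $\|f\|_2$.

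\section{Proof of Theorem \ref{thm:stab}}\label{app:stab}
For $b\ge b_0$ we have $\Lambda_0\le\log b$, so $\Lambda_0^K\le b^{1/8}$. All operations other than $M$ are non-expansive. Thus $\Psi_b$ is $b^{1/8}$-Lipschitz.

Let $\tau\in\mathcal T$, $\epsilon:=\|D\tau\|_\infty$, and $u:=u_{k-1}[f]$. We claim that
\begin{equation}\label{eq:comm}
\|E_{L_k}F_\tau u-F_\tau E_{L_k}u\|_2\le Cb^5\epsilon\|f\|_2 .
\end{equation}
At $(x,y)$, the two terms evaluate $u$ at points whose distance is
\[
|\tau(x+L_ky)-\tau(x)|\le\sqrt d\,\epsilon L_k=\sqrt d\,\epsilon b^5\sigma_{k-1}.
\]
If $\sqrt d\,\epsilon b^5\le1$, then \eqref{eq:comm} follows from \eqref{eq:P1}. Otherwise it follows from the boundedness of $F_\tau$.

Put $\delta_k:=\|u_k[F_\tau f]-F_\tau u_k[f]\|_2$ for $k<K$, and $\delta_K:=\|\Psi_b(F_\tau f)-\Psi_b(f)\|$. The maps $\varrho$ and $M$ commute with $F_\tau$. So \eqref{eq:P2} and \eqref{eq:comm} yield
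\[
\delta_0\le C\epsilon\|f\|_2,\qquad\delta_k\le\Lambda_0\big(\delta_{k-1}+Cb^5\epsilon\|f\|_2\big)+C\epsilon\|f\|_2 .
\]
Hence $\delta_K\le CK\Lambda_0^Kb^5\epsilon\|f\|_2\le b^6\epsilon\|f\|_2$. Since $\sum_{b\ge b_0}(b^{-7}b^6)^2\le1$, both \eqref{eq:S1} and \eqref{eq:S2} follow.\hfill$\square$

\section{Pooled features retain their patches}
The following proposition inverts one layer. If two pooled features are close, then most patches entering the first are either negligible or close to a patch entering the second.

\begin{proposition}\label{prop:match}
Let $f,h\in L^2(\Rd)$, $1\le k\le K$, $p:=p_k[f]$, and $p':=p_k[h]$. Let $\nu,\nu'$ be measures on $\Rd$ with bounded densities, and let $B,B'$ be closed balls of radius at most $b^6\sigma_{k-1}$. Put
\begin{gather*}
v:=\Big(\int(Mp)^2\dd\nu\Big)^{1/2},\qquad v':=\Big(\int(Mp')^2\dd\nu'\Big)^{1/2},\\
m(z):=\min\Big\{\|p(z)\|,\ \min_{z'\in B'}\|p(z)-p'(z')\|\Big\},\\
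\mathcal E:=\frac{\|v\|^2+\|v'\|^2}b+\int_{B^c}\|p\|^2\dd\nu+\int_{(B')^c}\|p'\|^2\dd\nu'.
\end{gather*}
Then
\[
\int m^2\dd\nu\le C(\log b)^2\big(\|v-v'\|^2+\mathcal E\big).
\]
\end{proposition}
\begin{proof}
We first reduce to finitely many patches. Partition each of $B$ and $B'$ into at most $n:=\lceil Cb^{7d}\rceil$ cells of diameter at most $\sigma_{k-1}/b$, and choose a point in each cell. On each cell of $B$, let $\tilde p$ be the value of $p$ at the chosen point, and let $\tilde p=0$ outside $B$. Define $\tilde p'$ in the same way. Let $\tilde v,\tilde v'$ be the corresponding pooled features.

Since $\|v\|^2=\int\|p\|^2\dd\nu$, \eqref{eq:reg} gives $\int\|p-\tilde p\|^2\dd\nu\le C\mathcal E$ and $\|\tilde v\|\le C\|v\|$, and likewise for $p'$. By \eqref{eq:tri} and Lemma \ref{lem:M},
\[
\|v-\tilde v\|^2+\|v'-\tilde v'\|^2\le C\mathcal E\log b .
\]
Moreover, $m(z)$ is a $1$-Lipschitz function of $p(z)$. Let $\tilde m(z)$ be the same function evaluated at $\tilde p(z)$. It suffices to prove
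\begin{equation}\label{eq:disc}
\int\tilde m^2\dd\nu\le C\log b\,\Big(\|\tilde v-\tilde v'\|^2+\frac{\|\tilde v\|^2+\|\tilde v'\|^2}b\Big).
\end{equation}

Index by $i$ the cells on which $\tilde p$ has a non-zero value $q_i$, and put $\mu_i:=\|q_i\|^2\nu(\text{cell }i)$. Define $q_l'$ and $\mu_l'$ analogously. Then $\sum_i\mu_i=\|\tilde v\|^2$ and $\sum_l\mu_l'=\|\tilde v'\|^2$. Let $\delta_i:=\min_l\|\kappa(q_i)-\kappa(q_l')\|$, with $\min\emptyset=\infty$. By \eqref{eq:kinv},
\[
\int\tilde m^2\dd\nu\le\sum_i\mu_i\min\{1,3\delta_i\}^2 .
\]
Set $t:=\sqrt{2\log(nb)}$ and $A_j:=\{i:\delta_i>t2^{-j}\}$. Considering the least $j$ with $i\in A_j$ shows that
\begin{equation}\label{eq:layer}
\min\{1,3\delta_i\}^2\le36t^2\sum_{j=0}^J4^{-j}\mathbf 1_{A_j}(i)+9t^24^{-J}.
\end{equation}

The $j$-th components of $\tilde v$ and $\tilde v'$ are $c_jG_j$ and $c_jG_j'$, where
\[
G_j^2=\sum_i\mu_i\,\gamma(2^j\kappa(q_i))^2,\qquad(G_j')^2=\sum_l\mu_l'\,\gamma(2^j\kappa(q_l'))^2 .
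\]
Define $H_j$ like $G_j$, but with the sum restricted to $A_j$. Then
\[
(G_j-G_j')^2\ge(H_j-G_j')_+^2\ge H_j^2-2H_jG_j'.
\]
By subadditivity of the square root, \eqref{eq:gauss}, and the Cauchy--Schwarz inequality,
\[
\E[H_jG_j']\le\sum_{i\in A_j}\sum_l\sqrt{\mu_i\mu_l'}\,e^{-t^2/2}\le ne^{-t^2/2}\|\tilde v\|\|\tilde v'\|=\frac{\|\tilde v\|\|\tilde v'\|}b .
\]
Therefore
\[
\sum_{i\in A_j}\mu_i=\E[H_j^2]\le\E[(G_j-G_j')^2]+\frac{2\|\tilde v\|\|\tilde v'\|}b .
\]
Multiply \eqref{eq:layer} by $\mu_i$, sum over $i$, and insert this bound. Since $4^{-j}\le\frac43c_j^2$, $4^{-J}\le1/b$, and $t^2\le C\log b$, we obtain \eqref{eq:disc}.
\end{proof}

\section{Recovering the deformation}
A \emph{cube of level $k$} is a set $Q=z+[0,L_k)^d$, and $z$ is its corner. Its two cores are
\[
Q^{(i)}:=\{x\in Q:\dist(x,Q^c)\ge iL_k/b\},\qquad i=1,2.
\]
For such a cube and any $a\in\Rd$,
\begin{gather}
L_k^d\,\|p_k[f](z)-p_k[h](z+a)\|^2=\int_Q\|u_{k-1}[f](x)-u_{k-1}[h](x+a)\|^2\dd x,\label{eq:cube1}\\
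\int_{Q^{(2)}}|f|^2\le2L_k^d\,\|p_k[f](z)\|^2 .\label{eq:cube2}
\end{gather}
The first identity is the definition of $p_k$. The second follows from \eqref{eq:energy}, because $L_{k-1}=L_k/b^2$ and so $\pi_{k-1}$ gives mass at least $1/2$ to the ball of radius $L_k/b$ around the origin.

A \emph{matching of level $k$} is a family $\QQ_k$ of disjoint cubes of level $k$, possibly empty, together with shifts $a_Q\in\Rd$ such that the sets $Q^{(1)}+a_Q$ are disjoint. Its error and its residual are
\[
e_k:=\sum_{Q\in\QQ_k}\int_Q\|u_{k-1}[f](x)-u_{k-1}[h](x+a_Q)\|^2\dd x,\qquad r_k:=\int_{\Rd\setminus\bigcup_{Q\in\QQ_k}Q^{(2)}}|f|^2 .
\]
We also write $s(f)^2:=\int w_{\sigma_0}(y)\|f-T_yf\|_2^2\dd y$.

\begin{proposition}\label{prop:descent}
Let $\|f\|_2,\|h\|_2\le1$. For every matching of level $K$ with at most one cube,
\begin{equation}\label{eq:descent}
\Delta(f,h)^2\le C\Big(r_K+b^{3/16}\Big(e_K+\frac1b\Big)^{1/2}+s(f)+s(h)+\big|\|f\|_2-\|h\|_2\big|\Big).
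\end{equation}
For signals of norm at most $\rho$, the same holds with $C$ depending also on $\rho$.
\end{proposition}
\begin{proof}
We refine the matching level by level, and then glue its shifts into a deformation.

\emph{Step 1: Inverting a layer.} Suppose that $\QQ_{k+1}$ is given, where $1\le k<K$. For $Q\in\QQ_{k+1}$ and $z\in Q^{(1)}$, put
\[
m(z):=\min\Big\{\|p_k[f](z)\|,\ \min_{|a-a_Q|\le2b\sigma_k}\|p_k[f](z)-p_k[h](z+a)\|\Big\}.
\]
For $x\in Q^{(1)}$, apply Proposition \ref{prop:match} with the densities $w_{\sigma_k}(x-\cdot)$ and $w_{\sigma_k}(x+a_Q-\cdot)$, and with the balls of radius $b\sigma_k=b^3\sigma_{k-1}$ around $x$ and $x+a_Q$. The pooled features are $u_k[f](x)$ and $u_k[h](x+a_Q)$. For $z\in Q^{(1)}$ with $|z-x|\le\sigma_k$, the function $m$ just defined is at most the one in that proposition.

Now integrate over $x\in Q^{(1)}$ and sum over $Q$. On the left we use that, for every $z\in Q^{(1)}$,
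\[
\int_{\{x\in Q^{(1)}:\,|x-z|\le\sigma_k\}}w_{\sigma_k}(x-z)\dd x\ge c .
\]
On the right, the sets $Q^{(1)}$ are disjoint, and so are the sets $Q^{(1)}+a_Q$. Also $\int_{|y|>b\sigma_k}w_{\sigma_k}\le C/b$. Hence the terms $\mathcal E$ contribute at most $C/b$ in total, and
\begin{equation}\label{eq:avg}
\sum_{Q\in\QQ_{k+1}}\int_{Q^{(1)}}m^2\le C(\log b)^2\Big(e_{k+1}+\frac1b\Big).
\end{equation}

\emph{Step 2: Choosing the smaller cubes.} Tile $\Rd$ by a grid of cubes of level $k$ with a uniformly random offset. Call a grid cube a \emph{candidate} if it is contained in $Q^{(1)}$ for some $Q\in\QQ_{k+1}$, and call this $Q$ its parent.

The sum of $L_k^dm(z)^2$ over the corners $z$ of the candidates has expectation at most the left side of \eqref{eq:avg}. The energy of $f$ outside the second cores of the grid cubes has expectation at most $4d/b$. By Markov's inequality, we can fix an offset for which both quantities are at most three times these bounds.

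Let $\QQ_k$ consist of the candidates $Q'$ whose corner satisfies $m(z)<\|p_k[f](z)\|$, and let $a_{Q'}$ be a minimizing shift. If $Q$ is the parent of $Q'$, then $|a_{Q'}-a_Q|\le2b\sigma_k<L_k/b$. Therefore
\[
(Q')^{(1)}+a_{Q'}\subseteq Q'+a_Q\subseteq Q^{(1)}+a_Q ,
\]
which shows that $\QQ_k$ is a matching.

Its error is bounded by \eqref{eq:cube1} and \eqref{eq:avg}. To bound its residual, note that every point of $Q^{(2)}$, $Q\in\QQ_{k+1}$, lies in a candidate, because $L_k\le L_{k+1}/b$. A discarded candidate has $m(z)=\|p_k[f](z)\|$, so by \eqref{eq:cube2} its second core carries energy at most $2L_k^dm(z)^2$. With $\Lambda:=C(\log b)^2\ge2$, we conclude that
\begin{equation}\label{eq:rec}
e_k+\frac1b\le\Lambda\Big(e_{k+1}+\frac1b\Big),\qquad r_k\le r_{k+1}+\Lambda\Big(e_{k+1}+\frac1b\Big).
\end{equation}
For $b\ge b_0$ we have $\Lambda\le(\log b)^3$, so $\Lambda^K\le b^{3/8}$. Iterating \eqref{eq:rec} gives
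\[
e_1\le Y,\qquad r_1\le r_K+2Y,\qquad\text{where }Y:=b^{3/8}(e_K+1/b).
\]
Since $\Delta(f,h)\le2$, we may assume that $Y\le1$.

\emph{Step 3: Gluing.} For $Q\in\QQ_k$, let $\chi_Q(x):=\min\{1,\,b\dist(x,Q^c)/L_k\}$, and denote the parent of $Q$ by $\hat Q$. Let $a_*$ be the shift of the cube in $\QQ_K$, or zero if there is none. Define
\[
\tau:=-a_*-\sum_{k=1}^{K-1}\sum_{Q\in\QQ_k}(a_Q-a_{\hat Q})\chi_Q .
\]
Within one level, the cubes are disjoint and $\chi_Q$ vanishes on $\partial Q$. So each inner sum has Lipschitz constant at most $2b\sigma_k\cdot b/L_k=2/b$. Thus $\|D\tau\|_\infty\le2K/b$, and $\tau\in\mathcal T$.

A point of $Q^{(2)}$, $Q\in\QQ_1$, lies in the first core of $Q$ and of all its ancestors. There the sum telescopes to $\tau=-a_Q$. On $U:=\bigcup_{Q\in\QQ_1}Q^{(2)}$ we therefore have
\[
\|u_0[f]-F_\tau u_0[h]\|_{L^2(U)}^2\le e_1 .
\]
By \eqref{eq:tri}, $\|u_0[f]-\varrho(f)\|_2\le s(f)$, and likewise for $h$. Since $|z-z'|\le\sqrt2\,|\varrho(z)-\varrho(z')|$,
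\[
\beta:=\|f-F_\tau h\|_{L^2(U)}\le C\big(\sqrt Y+s(f)+s(h)\big).
\]

Outside $U$, the energy of $f$ is $r_1$. The energy of $F_\tau h$ there is
\[
\|F_\tau h\|_2^2-\|F_\tau h\|_{L^2(U)}^2\le\|h\|_2^2+CK/b-\big(\|f\|_2^2-r_1-2\beta\big).
\]
Adding the contributions, and using $\beta\le C$ and $K/b\le\sqrt Y$, proves \eqref{eq:descent}.

For signals of norm at most $\rho$, the terms $1/b$ in \eqref{eq:avg} and \eqref{eq:rec} become $\rho^2/b$, while $\Lambda$ is unchanged. Only the final constant is affected.
\end{proof}

\section{Proof of Theorem \ref{thm:disc}}\label{app:disc}
We start with i). The main step is the following implication, valid for $f,h\in\CC_R$ and $b\ge b_0$:
\begin{equation}\label{eq:key}
R\le b^{K-1}\quad\text{and}\quad\|\Psi_b(f)-\Psi_b(h)\|\le1/b\qquad\Longrightarrow\qquad\Delta(f,h)\le Cb^{-1/8}.
\end{equation}
After translating $f$ and $h$, we may assume that $x_0=0$ for both. Write $L:=L_K=b^{K+3}$. Apply Proposition \ref{prop:match} with $k=K$, with Lebesgue measure for $\nu$ and $\nu'$, and with $B=B'$ the ball of radius $bL=b^6\sigma_{K-1}$ around the origin. By \eqref{eq:energy} and Markov's inequality, the two tail terms are at most $C(R+L)/(bL)\le C/b$. Hence $\int m^2\le C(\log b)^2/b$. So there is a point $z\in[-\frac58L,-\frac38L]^d$ with
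\[
L^dm(z)^2\le C(\log b)^2/b .
\]

Let $Q$ be the cube of level $K$ with corner $z$. Its second core contains the ball of radius $L/8$ around the origin. Outside this ball, $f$ has energy at most $8R/L\le1/b$. If $m(z)<\|p_K[f](z)\|$, take $\QQ_K:=\{Q\}$ with a minimizing shift. Otherwise take $\QQ_K:=\emptyset$. By \eqref{eq:cube1} and \eqref{eq:cube2}, in both cases
\[
e_K+r_K\le C(\log b)^2/b .
\]
Furthermore, $s(f)^2,s(h)^2\le CR\sigma_0\le C/b$. Since $\Psi_b$ preserves the norm, $|\|f\|_2-\|h\|_2|\le1/b$. Proposition \ref{prop:descent} now gives $\Delta(f,h)^2\le Cb^{-1/4}$, which is \eqref{eq:key}.

For large $b$ we have $(K-1)\log b\ge(\log b)^2/(16\log\log b)$. So there is a constant $C_1$ such that every integer $b\ge b_R:=\lceil e^{C_1\LL(R)}\rceil$ satisfies $b\ge b_0$ and $R\le b^{K-1}$. Let $\eta:=\|\Phi(f)-\Phi(h)\|$.
\begin{itemize}
\item If $\eta>b_R^{-8}$, then \eqref{eq:lower} holds.
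\item If $0<\eta\le b_R^{-8}$, take $b:=\lfloor\eta^{-1/8}\rfloor\ge b_R$. Then $\|\Psi_b(f)-\Psi_b(h)\|\le b^7\eta\le1/b$, and \eqref{eq:key} gives $\Delta(f,h)\le C\eta^{1/64}$.
\item If $\eta=0$, letting $b\to\infty$ in \eqref{eq:key} gives $\Delta(f,h)=0$.
\end{itemize}
This proves i).

We turn to ii). Translates have equal features by Theorem \ref{thm:stab}. Conversely, let $\Phi(f)=\Phi(h)$. Then $\|f\|_2=\|h\|_2$, and we may assume that this norm is positive. By \eqref{eq:energy}, the patches $p_K[f]$ and $p_K[h]$ then vanish nowhere.

Fix $b$. Let $\mu_f$ be the image of the measure $\|p_K[f](z)\|^2\dd z$ under $\kappa\circ p_K[f]$, and define $\mu_h$ likewise. The channels with $j=0$ give
\[
\int\gamma(v)^2\dd\mu_f(v)=\int\gamma(v)^2\dd\mu_h(v)\qquad\text{in }L^1(\Omega).
\]
Multiply by $e^{iX(y)}$ and take expectations, using $\E[\gamma(v)^2e^{iX(y)}]=e^{2i\langle v,y\rangle-\|y\|^2/2}$. This shows that the finite measures $\mu_f$ and $\mu_h$ on a separable Hilbert space have the same characteristic functional. Hence they are equal.

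Let $z$ be the corner of the cube of level $K$ centered at the origin. By continuity, $\kappa(p_K[f](z))$ lies in the support of $\mu_f=\mu_h$. So $p_K[f](z)$ is a limit of patches of $h$, and this cube admits a shift with $e_K\le1/b$. As $b\to\infty$, we have $L_K\to\infty$ and $\sigma_0\to0$. Thus $r_K$, $s(f)$, and $s(h)$ tend to zero, and Proposition \ref{prop:descent} yields $\Delta(f,h)=0$.

Finally, choose $\tau_n$ with $\|D\tau_n\|_\infty\to0$ and $F_{\tau_n}h\to f$, and let $x_n$ be the fixed point of $\tau_n$. Then $(F_{\tau_n}h)(x_n+y)=h(y-\tilde\tau_n(y))$, where $|\tilde\tau_n(y)|\le\|D\tau_n\|_\infty|y|$. This converges to $h$ in $L^2$, as one sees by approximating $h$ by continuous compactly supported functions. Hence $T_{-x_n}f\to h$. Since $h\ne0$, the sequence $(x_n)$ is bounded, and any limit point exhibits $h$ as a translate of $f$.\hfill$\square$

\section{Proof of Theorem \ref{thm:conv}}\label{app:conv}
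We build a family of signals indexed by a finite abelian group. One direction in this group moves every signal a constant deformation distance. Fourier analysis then shows that the features barely move in this direction on average.

In this appendix, $K$ is a large integer, unrelated to \eqref{eq:par}, and
\[
n:=K^3,\qquad N:=K^{48K},\qquad\ell:=10^4K^2 .
\]
A \emph{warp} is a map $\varphi:\R\to\R$ such that $\varphi-\mathrm{id}$ is $\varepsilon_0$-Lipschitz.

\subsection{Words}
Consider the complete $n$-ary tree of height $K$, with root $o$. The children of a node $\alpha$ are $\alpha1,\dots,\alpha n$. Assign a prime $q_\alpha\le K^5$ to each node, in such a way that siblings receive different primes and nodes of different depths receive different primes. This requires $K^4+1$ primes, which are available for large $K$.

Let $\Pi_\alpha$ be the product of the primes on the path from $o$ to $\alpha$, both included. Put
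\[
Z_\alpha:=\Pi_\alpha^{-1}\Z/\Z,\qquad\Theta:=\prod_{\lambda\text{ leaf}}Z_\lambda .
\]
For $t\in Z_\alpha$, let $t\mathbf 1_\alpha\in\Theta$ equal $t$ at the leaves below $\alpha$, and zero elsewhere. Define
\[
\xi_\alpha:=q_\alpha^{-1}\mathbf 1_\alpha,\qquad\zeta_\alpha:=\xi_\alpha+\sum_{i=1}^n\xi_{\alpha i}\quad(\alpha\text{ not a leaf}).
\]

For $\theta\in\Theta$ and a leaf $\lambda$, the word $W_\lambda(\theta)$ is the single letter $(\lambda,\theta_\lambda)$. For any other node, $W_\alpha(\theta)$ is the concatenation of $N$ blocks,
\[
W_\alpha(\theta):=B_0B_1\cdots B_{N-1},\qquad B_s:=W_{\alpha1}(\theta+s\zeta_\alpha)\cdots W_{\alpha n}(\theta+s\zeta_\alpha).
\]
The word $W_\alpha(\theta)$ depends only on the coordinates of $\theta$ below $\alpha$. The alphabet has at most $K^{9K}$ letters. We lay words out on the real line, giving each letter an interval of length $\ell$.

\begin{lemma}\label{lem:far}
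Let $\alpha$ have height $k$, let $\theta\in\Theta$, and let $t\in Z_\alpha\setminus\{0\}$. Lay out $W_\alpha(\theta)$ on an interval $I$ and $W_\alpha(\theta+t\mathbf 1_\alpha)$ on an interval $I'$. For every warp $\varphi$, the set of $x\in I$ such that $\varphi(x)\in I'$ and the letters at $x$ and $\varphi(x)$ agree has measure at most $3k|I|(\log_2N)/n$.
\end{lemma}
\begin{proof}
We use induction on $k$. For $k=0$ the two letters differ. Let $k\ge1$, and fix block $s$ of the first word. Its image under $\varphi$ meets at most three blocks $s'$ of the second word.

The letters of the $i$-th subword of block $s$ can occur only in the $i$-th subwords of the second word. These are separated by gaps of $n-1$ times their length, so the image of our subword meets at most one of them. If that one lies in block $s'$, then the two subwords are $W_{\alpha i}(\theta')$ and $W_{\alpha i}(\theta'+t'\mathbf 1_{\alpha i})$, where
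\[
\theta'=\theta+s\zeta_\alpha,\qquad t'=t+\frac{s'-s}{q_\alpha}+\frac{s'-s}{q_{\alpha i}}\in Z_{\alpha i}.
\]
Suppose that $t'=0$. Then $s'\ne s$, because $t\ne0$. Also $q_{\alpha i}$ divides $s'-s$, because it does not divide $\Pi_\alpha$. A non-zero integer of modulus less than $N$ has at most $\log_2N$ prime divisors. So $t'=0$ for at most $3\log_2N$ of the $n$ indices $i$. The induction hypothesis applies to all the others.
\end{proof}

\subsection{Signals}
We replace letters by random waveforms, as in the construction of codes against insertions and deletions \cite{SZ}.

\begin{lemma}\label{lem:code}
For large $K$, one can assign to each letter $a$ a function $\psi_a$ that equals $1$ or $-1$ on each interval $[j,j+1)$, $0\le j<\ell$, and vanishes elsewhere, such that
\[
\Big|\int\psi_a(x)\psi_{a'}(\varphi(x))\dd x\Big|\le\frac\ell{20}\qquad\text{for all }a\ne a'\text{ and all warps }\varphi .
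\]
\end{lemma}
\begin{proof}
Choose all signs independently and uniformly. Put $r:=10^4$, so that $\varepsilon_0=r^{-2}$ and $\ell=rK^2$. The integral vanishes unless $|\varphi(0)|\le2\ell$.

On $[jr,(j+1)r)$, replace $\varphi$ by
\[
\tilde\varphi(x):=x+\frac{\lfloor r(\varphi(jr)-jr)\rfloor}r .
\]
Then $|\varphi-\tilde\varphi|\le2/r$. The integrand changes only where $\tilde\varphi(x)$ is within $2/r$ of an integer, so the integral changes by at most $8\ell/r\le\ell/40$. Consecutive values of the floor differ by at most one. Hence there are at most $(4r\ell+1)3^{K^2}$ possible maps $\tilde\varphi$ on $[0,\ell)$.

Given $\tilde\varphi$ and $\psi_{a'}$, the new integral is a sum of $\ell$ independent signs with coefficients in $[-1,1]$. By Hoeffding's inequality, its modulus exceeds $\ell/40$ with probability at most $2e^{-\ell/3200}\le2e^{-3K^2}$. A union bound over the maps $\tilde\varphi$ and the at most $K^{18K}$ pairs of letters completes the proof.
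\end{proof}

Let $T:=\ell(nN)^K$. Let $g_\theta:[0,T)\to\{\pm1\}$ be obtained from $W_o(\theta)$ by replacing each letter by its waveform, and extend it by zero. For $x=(x_1,x')\in\R\times\R^{d-1}$, put
\[
f_\theta(x):=T^{-1/2}g_\theta(x_1)\,\mathbf 1_{[0,1)^{d-1}}(x').
\]
Then $\|f_\theta\|_2=1$, $\int|x||f_\theta|^2\le T+\sqrt d$, and $\|f_\theta-T_yf_\theta\|_2^2\le C|y|$. So for large $K$, we have $f_\theta\in\CC_R$ whenever $R\ge2T$.

We claim that
\begin{equation}\label{eq:far}
\Delta(f_\theta,f_{\theta'})\ge\varepsilon_0\qquad\text{if }\theta'=\theta+j\xi_o,\quad j\not\equiv0\pmod{q_o}.
\end{equation}
It suffices to consider $\tau$ with $\|D\tau\|_\infty\le\varepsilon_0$. For fixed $x'$, the map $\varphi(x_1):=x_1-\tau_1(x_1,x')$ is a warp. It sends each letter interval into at most three letter intervals. We use Lemma \ref{lem:far} for pairs of equal letters and Lemma \ref{lem:code} for pairs of different letters. For large $K$, this gives
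\[
\int g_\theta(x_1)g_{\theta'}(\varphi(x_1))\dd x_1\le\Big(\frac{3K\log_2N}n+\frac3{20}\Big)T\le\frac T2 .
\]
Hence $g_\theta\ne g_{\theta'}\circ\varphi$ on a subset of $[0,T)$ of measure at least $T/4$. For such $x_1$ and for $x'\in[0,1)^{d-1}$, we have $|f_\theta(x)-F_\tau f_{\theta'}(x)|\ge T^{-1/2}$. Thus $\|f_\theta-F_\tau f_{\theta'}\|_2\ge1/2$, which proves \eqref{eq:far}.

\subsection{Moves that barely change the features}
Let $R\ge2T$ and $H(\theta):=\Phi'(f_\theta)$. Each leaf $\lambda$ accounts for a fraction $n^{-K}$ of the letters of $W_o(\theta)$. Since $\Phi'$ is non-expansive,
\begin{equation}\label{eq:leaf}
\|H(\theta+j\xi_\lambda)-H(\theta)\|^2\le4n^{-K}\qquad\text{for all }j\in\Z .
\end{equation}

Now let $\alpha$ be a node other than a leaf, and let $\beta\ge1$ be the length of one of its blocks. Adding $\zeta_\alpha$ to $\theta$ changes only the occurrences of $W_\alpha$ inside $W_o$. It turns each occurrence $B_0\cdots B_{N-1}$ into $B_1\cdots B_N$.

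Choose a smooth function $\tau_1(x_1)$ that vanishes outside these occurrences, and equals $-\beta$ on each of them except within distance $\sqrt N\beta$ of its endpoints. We can arrange that $|\tau_1'|+|\tau_1''|\le CN^{-1/2}$. For $\tau:=(\tau_1,0,\dots,0)$, the signals $F_\tau f_\theta$ and $f_{\theta+\zeta_\alpha}$ agree except for $x_1$ in a set of measure at most $2TN^{-1/2}$. By non-expansiveness and \eqref{eq:weak},
\begin{equation}\label{eq:shift}
\|H(\theta+\zeta_\alpha)-H(\theta)\|^2\le CA^2N^{-1/2}=CA^2K^{-24K}.
\end{equation}

\subsection{Fourier analysis}
Expand $H=\sum_\chi\widehat H(\chi)\chi$ in the characters of $\Theta$, complexifying the target space if necessary. Let $\theta$ be uniform on $\Theta$, and let $j$ be uniform modulo $q_\alpha$. By Parseval's identity,
\[
V_\alpha:=\sum_{\chi:\,\chi(\xi_\alpha)\ne1}\|\widehat H(\chi)\|^2=\frac12\,\E\|H(\theta+j\xi_\alpha)-H(\theta)\|^2 .
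\]
For a leaf $\lambda$, \eqref{eq:leaf} gives $V_\lambda\le2n^{-K}$.

Let $\alpha$ be any other node, and suppose that $\chi(\xi_\alpha)\ne1$. There are two cases.
\begin{itemize}
\item We have $\chi(\xi_{\alpha i})\ne1$ for more than $K$ indices $i$. Such characters contribute at most $K^{-1}\sum_iV_{\alpha i}$ to $V_\alpha$.
\item Otherwise, $\chi(\zeta_\alpha)$ is a product of at least one and at most $K+1$ roots of unity of distinct prime orders. It is then different from $1$ and has order at most $K^{5(K+1)}$. So $|\chi(\zeta_\alpha)-1|\ge K^{-10K}$. Such characters contribute at most $K^{20K}\,\E\|H(\theta+\zeta_\alpha)-H(\theta)\|^2$.
\end{itemize}
With \eqref{eq:shift}, we obtain
\[
V_\alpha\le\frac1K\sum_{i=1}^nV_{\alpha i}+CA^2K^{-4K}.
\]
Let $S_k$ be the sum of $V_\alpha$ over the nodes of height $k$, of which there are at most $n^K=K^{3K}$. Then $S_0\le2$ and $S_k\le S_{k-1}/K+CA^2K^{-K}$. Hence $V_o=S_K\le CA^2K^{-K}$.

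The event $j\not\equiv0\pmod{q_o}$ has probability at least $1/2$. So there are $\theta$ and $j\not\equiv0$ with
\[
\|\Phi'(f_{\theta+j\xi_o})-\Phi'(f_\theta)\|\le CAK^{-K/2}.
\]
By \eqref{eq:far}, these two signals have deformation distance at least $\varepsilon_0$.

Finally, $2T\le\exp(50K^2\log K)$ for large $K$. Given a large $R$, take the largest $K$ with $50K^2\log K\le\log R$. Then $K\log K\ge c\,\LL(R)$, and the theorem follows.\hfill$\square$

\end{document}
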